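\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\spp}{\mathrm{Sup}}
\newcommand{\F}{\mathcal{F}}

\title{Characterizing Approximate Dynamic Programming for\\ Maximum Weight Independent Set on All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pure dynamic programming for maximum weight independent set (MWIS) is modeled by $(\max,+)$ circuits.
Korhonen showed that treewidth determines the size of these circuits on bounded degree and minor-free graphs.
We give bounds that apply to every graph.
They use a parameter $\phi_\ell$, which measures how thinly a multicommodity flow of length $\ell$ can be spread over closed neighborhoods.
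We prove that every circuit with relative error at most $1/(70\ell)$ has $2^{\Omega(\phi_\ell)}$ gates, and that a formula with relative error $O(\log^2 n/\ell)$ can be built in time $n^{O(\phi_\ell \ell\log^2 n)}$.
This characterizes the graph classes on which pure dynamic programming gives a quasi-polynomial approximation scheme, and one branching algorithm achieves such a scheme on all of them.
For exact circuits, the logarithm of the optimal size lies between $\Omega(\phi)$ and $O(\sqrt{\alpha\phi}\log^4 n)$, where $\phi=\sup_\ell\phi_\ell$ and $\alpha$ is the independence number.
Both ends are attained up to logarithmic factors.
A characterization of exact circuits on all graphs remains open.
\end{abstract}

\section{Introduction}
This paper asks how well pure dynamic programming can solve maximum weight independent set (MWIS) on an arbitrary graph $G$.
As in~\cite{Kor}, an algorithm is represented by a \emph{tropical circuit}, whose inputs are the vertices of $G$ and the constant $0$, and whose other gates compute the maximum or the sum of two values.
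For $0\le\eps<1$, we call it an \emph{$\eps$-circuit} if, for all nonnegative vertex weights, its output lies between $(1-\eps)\mathrm{OPT}$ and $\mathrm{OPT}$.
An \emph{$\eps$-formula} is an $\eps$-circuit of fan-out at most one.
We write $\tau_\eps(G)$ for the least number of gates in an $\eps$-circuit.
The case $\eps=0$ covers branching and dynamic programming over decompositions.
The case $\eps>0$ also covers schemes such as Baker's~\cite{Baker}, which try several ways of discarding vertices.

Korhonen~\cite{Kor} proved that $\tau_0(G)$ is exponential in treewidth for every bounded degree or $H$-minor-free graph.
He deduced that on these graphs one algorithm is within a polynomial of the best circuit, and proposed extending this to classes as large as possible.
Treewidth cannot serve for all graphs, as cliques show.
We replace it with a parameter that needs no assumption on the graph.

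\subsection{Our Results}
Our parameter is defined through flows whose load is measured on closed neighborhoods.

\begin{definition}
A \emph{flow} in $G$ consists of a probability distribution $\mu$ on $V(G)$ and a finite collection of walks with positive weights, such that
\begin{enumerate}
\item the walks from $a$ to $b$ have total weight at most $\mu(a)\mu(b)$, for all $a,b\in V(G)$, and
\item all the walks together have weight at least $3/4$.
\end{enumerate}
The \emph{support} of the flow is the set of vertices on its walks, and its \emph{length} is the largest number of vertices of a walk.
Its \emph{congestion} is the maximum, over vertices $v$ in the support, of the weight of the walks that meet $N[v]$.
We let $\phi_\ell(G)$ be the supremum of the inverse congestion over flows of length at most $\ell$, and $\phi(G)=\sup_\ell\phi_\ell(G)$.
\end{definition}

\paragraph*{Lower Bounds}
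Our main technical result is a lower bound for each individual graph.

\begin{theorem}\label{thm:lower}
For every graph $G$, integer $\ell\ge1$, and $\eps\le 1/(70\ell)$, we have $\tau_\eps(G)\ge 2^{\phi_\ell(G)/288-2}$.
In particular, $\tau_0(G)\ge2^{\phi(G)/288-2}$.
\end{theorem}

Neither the degrees nor the length of the flow appear in the exponent.
One consequence improves the exponent $\Omega(w/(d4^d))$ of~\cite[Theorem~2]{Kor} when $d$ is large.

\begin{corollary}\label{cor:minor}
If $G$ has an induced minor of treewidth $w\ge2$ and maximum degree $d$, then $\tau_0(G)=2^{\Omega(w/(d\log w))}$.
\end{corollary}

\paragraph*{Approximate Circuits}
For approximation, flows are essentially the only obstruction.

\begin{theorem}\label{thm:upper}
Given an $n$-vertex graph $G$ and $0<\eps<1$, an $\eps$-formula of $G$ can be constructed in time $n^{O(\phi_\ell(G)\,\ell\log^2n)}$, where $\ell=\lceil301\log^2n/\eps\rceil$.
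\end{theorem}

The algorithm needs no decomposition as input.
Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that it competes with the best circuit on every graph.

\begin{corollary}\label{cor:auto}
There is a constant $C$ such that the algorithm of Theorem~\ref{thm:upper} runs in time $\tau^{O(\log^5n/\eps)}$, where $\tau=\tau_{\eps/(C\log^2n)}(G)$.
\end{corollary}
\begin{proof}
Choose $C$ so that $\eps/(C\log^2n)\le1/(70\ell)$.
Theorem~\ref{thm:lower} then gives $\phi_\ell(G)=O(\log\tau)$.
\end{proof}

We obtain a characterization of graph classes. The classes need not be hereditary, and the circuits need not be efficiently constructible.

\begin{corollary}\label{cor:class}
The following are equivalent for a class of graphs.
\begin{enumerate}
\item On the class, $\log\tau_\eps(G)$ is bounded by a polynomial in $\log n$ and $1/\eps$.
\item On the class, $\phi_\ell(G)$ is bounded by a polynomial in $\log n$ and $\ell$.
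\item On the class, the algorithm of Theorem~\ref{thm:upper} runs in time $2^{\mathrm{poly}(\log n,1/\eps)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} shows that (1) implies (2), and Theorem~\ref{thm:upper} that (2) implies (3).
The formulas produced in (3) witness (1).
\end{proof}

\paragraph*{Exact Circuits}
For $\eps=0$ we do not obtain a characterization. We do get an upper bound with square root dependence on the independence number $\alpha$.

\begin{theorem}\label{thm:exact}
Given an $n$-vertex graph $G$, a $0$-formula of $G$ can be constructed in time $n^{O(\sqrt{\alpha\,\phi(G)}\log^3n)}$, and hence in time $2^{O(\sqrt{\alpha\log\tau_0(G)}\log^4n)}$.
\end{theorem}

The second bound with $n$ in place of $\alpha$ already follows from~\cite{Kor} by branching on vertices of high degree.
In terms of our parameters, the exponents in Theorems~\ref{thm:upper} and~\ref{thm:exact} are optimal up to logarithmic factors.

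\begin{theorem}\label{thm:opt}
There is a constant $c>0$ such that for every even $k\ge4$ and every integer $K\ge1/c$ there is a graph $G$ with $O(kK^2)$ vertices, $\phi(G)=O(k)$, and $\tau_{c/K}(G)=2^{\Omega(kK)}$.
\end{theorem}

\subsection{Techniques}
A circuit with $\tau$ gates yields $2\tau$ balanced separators such that every set it computes avoids one of them.
The task is then to find an independent set that meets them all.
The Local Lemma argument of~\cite{Kor} needs a degree bound for this.
Sampling walks from a flow does not provide one, because a vertex may have many neighbors on a single walk.

We instead build the independent set greedily, with an exponential potential in the style of Erd\H{o}s and Selfridge~\cite{ES}.
The new step is to reroute the flow through each chosen vertex.
After rerouting, a choice makes at most three more vertices unusable on any walk, however many neighbors it had there.
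As we choose the vertex lying in the heaviest set of separators, the gain exceeds this damage.

The upper bound counts the short walks between each pair of vertices.
If most pairs have one, then these walks form a flow, and branching on its most congested vertex destroys many of them.
This potential is adapted from Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR}.
Otherwise, ball growing as in~\cite{LR} gives many disjoint balanced separators, one of which can be discarded.

\subsection{Related Work}
Tropical circuits were developed as a model of dynamic programming by Jukna~\cite{Juk}, and their approximation power was studied by Jukna and Seiwert~\cite{JS}.
The closest earlier work is~\cite{Kor}.
Related lower bounds for bounded degree appear in knowledge compilation~\cite{ACMS}.
Characterizations for all graphs are known in weaker exact models: Razgon~\cite{Raz} gave one for ordered binary decision diagrams, and Bergougnoux, Korhonen, and Razgon~\cite{BKR} gave one for branching, by a parameter called neighbor-depth.

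Approximation schemes that branch on heavy vertices and discard light separators were given by Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}.
Bonnet and Chang~\cite{BC2} recently obtained a quasi-polynomial approximation scheme for classes with strongly edge-sublinear separators, which include all classes excluding an induced minor.
These results give sufficient conditions, whereas the condition in Corollary~\ref{cor:class} is also necessary for pure dynamic programming.
Flows and their duals have been used to find induced minors, and separators covered by few balls, in~\cite{KL,CCEL}.
Bonnet and Chang~\cite{BC1} also proved that the exact problem stays NP-hard when a planar induced minor is excluded.
Theorem~\ref{thm:opt} is an unconditional statement in a similar spirit.

\subsection{Organization}
Section~\ref{sec:prelim} collects basic facts about circuits and flows.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:minor}.
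Section~\ref{sec:upper} proves Theorems~\ref{thm:upper} and~\ref{thm:exact}, and Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}.
Open problems are in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite and simple, input graphs have $n\ge2$ vertices, and $\log$ has base $2$.
The closed neighborhood of a vertex $v$ or a set $X$ is $N[v]$ or $N[X]$.
A single vertex counts as a walk.

A \emph{separation} is a partition $(A,S,B)$ of $V(G)$, with empty parts allowed, that has no edge between $A$ and $B$.
Given a probability distribution $\mu$ on $V(G)$, the separation is \emph{$\mu$-balanced} if $\mu(A),\mu(B)\le2/3$. We then call $S$ a \emph{$\mu$-balanced separator}.

A graph $H$ is an \emph{induced minor} of $G$ if $G$ has disjoint nonempty connected vertex sets $X_h$, for $h\in V(H)$, such that an edge joins distinct sets $X_h$ and $X_{h'}$ exactly when $hh'\in E(H)$.

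\subsection{Approximate Circuits}
Unfold a circuit into a tree.
A \emph{parse tree} of a gate keeps both children of each $+$ gate and one child of each $\max$ gate.
The multiset of vertices at its leaves is a \emph{monomial} of the gate, and the gate computes the largest weight of a monomial.
The set of vertices occurring in monomials of a gate $g$ is denoted by $\spp(g)$.

Every monomial of the output of an $\eps$-circuit is an independent set without repetitions.
Otherwise, putting weight $1$ on a repeated vertex or on two adjacent vertices, and $0$ elsewhere, would make the output exceed $\mathrm{OPT}$.

The next lemma is a weighted form of the decomposition used in~\cite{Kor}, which goes back to Hyafil~\cite{Hya}.

\begin{lemma}\label{lem:decomp}
Let $\mu$ be a probability distribution on $V(G)$ with $\mu(v)\le2/3$ for all $v$.
For every $\eps$-circuit with $\tau$ gates there is a family $\F$ of at most $2\tau$ $\mu$-balanced separators such that each monomial of the output avoids a member of $\F$.
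\end{lemma}
\begin{proof}
Call a gate $g$ heavy if $\mu(\spp(g))>2/3$.
If the output $o$ is not heavy, the separation $(\spp(o),V(G)\setminus\spp(o),\emptyset)$ suffices.

Otherwise fix a parse tree of the output, with monomial $J$.
For any occurrence of a gate $g$ in it, the part of $J$ contributed from outside that occurrence avoids $N[\spp(g)]$.
Indeed, any monomial of $g$ can be substituted at this occurrence, and the result is still an independent set without repetitions.

No input gate is heavy, so the parse tree has a heavy gate $g$ none of whose kept children is heavy.
If $g$ is a $\max$ gate with kept child $g'$, let $A=\spp(g')$ and $B=V(G)\setminus N[\spp(g)]$.
If $g$ is a $+$ gate, it has a child $g'$ with $1/3<\mu(\spp(g'))\le2/3$, and we let $A=\spp(g')$ and $B=V(G)\setminus N[A]$.
In both cases $A$ and $B$ are the sides of a $\mu$-balanced separation, and $J\subseteq A\cup B$.
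The separation depends only on $(g,g')$, and there are at most $2\tau$ such pairs.
\end{proof}

\subsection{Flows}
The total weight of a flow is at most $1$, and a flow in an induced subgraph is also a flow in $G$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item In a flow with distribution $\mu$, the walks meeting any $\mu$-balanced separator have weight more than $1/6$.
\item If the congestion is at most $1/2$, then $\mu(v)\le2/3$ for all $v$.
\item $1\le\phi_\ell(G)\le4\alpha/3$.
\item If $H$ is an induced minor of $G$, then $\phi(H)\le\phi(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A walk avoiding $S$ has both ends in $A$ or both in $B$.
Such walks have weight at most $\mu(A)^2+\mu(B)^2\le5/9$, and $3/4-5/9>1/6$.

(2) If $\mu(v)>2/3$, then the walks with an end at $v$ have weight at least $3/4-1/9>1/2$.

(3) A one-vertex walk of weight $1$ gives the first inequality.
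For the second, take a maximal independent subset of the support. Every walk meets the closed neighborhood of one of its at most $\alpha$ vertices.

(4) Choose a representative in each $X_h$ and move $\mu$ to the representatives.
Lift each walk of $H$ to a walk between the representatives of its ends, using only the sets $X_h$ of its own vertices.
For $v\in X_h$, a lifted walk meets $N_G[v]$ only if the original meets $N_H[h]$.
So the congestion does not increase.
\end{proof}

\section{Flows and Lower Bounds}\label{sec:lower}
In this section we show that a flow of small congestion lets one independent set meet exponentially many separators.

\begin{lemma}\label{lem:hit}
Suppose that $G$ has a flow with distribution $\mu$, length at most $\ell$, and congestion at most $1/k$.
Let $h\ge1$ be an integer with $288h\le k$, and let $\F$ be a family of at most $2^h$ $\mu$-balanced separators.
Then there is an independent set $I$ with $|I|\le67h\ell$ and $|I\cap S|\ge h$ for every $S\in\F$.
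\end{lemma}
\begin{proof}
Start with $I=\emptyset$ and add one vertex at a time.
A vertex is \emph{dead} if it belongs to $N[I]$, and \emph{live} otherwise.
During the process we modify the walks, keeping their ends and their weights $f(P)$.
They therefore always form a flow.
We maintain that
\begin{equation}\label{eq:inv}
\text{every live vertex of a current walk lies on the corresponding original walk.}
\end{equation}

Call $S\in\F$ \emph{active} if $|S\cap I|<h$.
Let $d(S)$ be the weight of the current walks that have a dead vertex in $S$, and put
\[
w(S)=2^{k\,d(S)/12-|S\cap I|},\qquad
\Phi=\sum_{S\text{ active}}w(S),\qquad
W(u)=\sum_{\substack{S\text{ active}\\ u\in S}}w(S).
\]
Initially $\Phi\le2^h$.
We show that, as long as $\Phi\le2^h$ and some set is active, we can add a vertex and multiply $\Phi$ by at most $1-1/(48\ell)$.

\smallskip\noindent\emph{Choosing the vertex.}
An active set $S$ has $w(S)\le2^h$ and $|S\cap I|<h$.
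Hence $d(S)<24h/k\le1/12$.
By Lemma~\ref{lem:basic}(1), the current walks with a live vertex in $S$ have weight at least $1/12$.
Multiplying by $w(S)$ and summing over active sets gives
\[
\sum_P f(P)\sum_{u\in V(P)\text{ live}}W(u)\ \ge\ \Phi/12 .
\]
By~\eqref{eq:inv}, each walk has at most $\ell$ live vertices.
Let $v$ maximize $W$ among the live vertices on current walks.
Then $W(v)\ge\Phi/(12\ell)$.
We add $v$ to $I$, which stays independent.

\smallskip\noindent\emph{Rerouting.}
Call a walk \emph{affected} if it had a live vertex in $N[v]$ before this addition.
By~\eqref{eq:inv}, $v$ is in the support of the original flow, and the affected walks have weight at most $1/k$.

For an affected walk $P$, let $a_P$ and $b_P$ be the first and the last of its entries that were live and lie in $N[v]$.
Replace the part of $P$ from $a_P$ to $b_P$ by $a_P,v,b_P$, omitting consecutive repetitions.
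The entries before $a_P$ and after $b_P$ keep their status.
Thus each dead vertex of the new walk either was already a dead vertex of $P$, or is one of $a_P,v,b_P$.
Unaffected walks do not change, and~\eqref{eq:inv} is preserved.

\smallskip\noindent\emph{The potential.}
Below, $w$, $W$, $\Phi$, and activity refer to the state before the step.
Let $\delta(S)$ be the weight of the affected walks $P$ for which $S$ meets $\{a_P,v,b_P\}$.
Then $d(S)$ increases by at most $\delta(S)$, and $\delta(S)\le1/k$.
The vertices $a_P$ and $b_P$ were candidates for $v$, so
\[
\sum_{S\text{ active}}w(S)\delta(S)
\le\sum_{P\text{ affected}}f(P)\bigl(W(a_P)+W(v)+W(b_P)\bigr)
\le\frac{3W(v)}{k}.
\]
Since $2^x\le1+x$ for $0\le x\le1$, the damage raises $w(S)$ by at most $w(S)k\delta(S)/12$.
In addition, $w(S)$ is halved when $v\in S$.
The new potential is therefore at most
\[
\Phi-\frac{W(v)}2+\frac k{12}\cdot\frac{3W(v)}k
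=\Phi-\frac{W(v)}4
\le\Bigl(1-\frac1{48\ell}\Bigr)\Phi .
\]

While some set is active, $\Phi>2^{-h}$.
So if step $T$ is performed, then $2^{-h}<2^he^{-(T-1)/(48\ell)}$, which gives $T-1<96\ln2\cdot h\ell<67h\ell$.
Hence after at most $67h\ell$ steps no set is active.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Take a flow of length at most $\ell$ and congestion $1/k$, and an $\eps$-circuit with $\tau$ gates.
It suffices to prove $\tau\ge2^{k/288-2}$.
This is trivial for $k<288$, so assume that $h=\lfloor k/288\rfloor\ge1$.

Suppose that $2\tau\le2^h$.
By Lemma~\ref{lem:basic}(2), we can apply Lemma~\ref{lem:decomp} to get a family $\F$.
Let $I$ be the independent set given by Lemma~\ref{lem:hit}.
Put weight $1$ on $I$ and $0$ elsewhere, so that $\mathrm{OPT}=|I|$.
Each monomial of the output avoids a member of $\F$, and so misses at least $h$ vertices of $I$.
The output is at most
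\[
|I|-h\le\Bigl(1-\frac1{67\ell}\Bigr)|I|<(1-\eps)|I|,
\]
a contradiction.
Thus $\tau>2^{h-1}\ge2^{k/288-2}$. \qed

\subsection{Proof of Corollary~\ref{cor:minor}}
We use the following consequence of the flow-cut theorem of Feige, Hajiaghayi, and Lee.

\begin{proposition}[\cite{FHL}; see {\cite[Section~3]{Marx}}]
Every graph of treewidth $w\ge2$ has a nonempty vertex set $X$ and weights on paths such that each ordered pair of vertices of $X$ is joined by paths of total weight $1/|X|^2$, and each vertex lies on paths of total weight $O(\log w/w)$.
\end{proposition}

If the maximum degree is $d$, these paths form a flow of congestion $O(d\log w/w)$, with $\mu$ uniform on $X$.
The corollary follows from Lemma~\ref{lem:basic}(4) and Theorem~\ref{thm:lower}. \qed

\section{Flows and Branching Formulas}\label{sec:upper}
Fix integers $1\le r\le n$ and $\ell\ge30r\log n+1$, with $\ell$ polynomial in $n$.
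For $U\subseteq V(G)$, let $p_U(a,b)$ be the number of walks from $a$ to $b$ in $G[U]$ with at most $\ell$ vertices.
These numbers can be computed in polynomial time.
An ordered pair $(a,b)$ is \emph{close} if $p_U(a,b)>0$.
A nonempty set $U$ is \emph{compact} if it has more than $\frac34|U|^2$ close pairs.

First we show that a set that is not compact can be split in many disjoint ways.

\begin{lemma}\label{lem:split}
If $U$ is nonempty and not compact, then we can find in polynomial time $r$ separations $(A_j,S_j,B_j)$ of $G[U]$ such that the sets $S_j$ are pairwise disjoint and $|A_j|,|B_j|\le0.92|U|$.
\end{lemma}
\begin{proof}
Let $m=|U|$, and measure all distances in $G[U]$.
Start with $R=U$ and repeat the following while $R$ is nonempty.
Choose $x\in R$ and let $D_i$ be the set of vertices of $R$ at distance at most $ir$ from $x$.
Take the least $i\ge0$ with $|D_{i+1}|\le1.05|D_i|$.
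Declare $D_i$ a cluster and remove $D_{i+1}$ from $R$.

Distinct clusters are at distance more than $r$, and together the clusters have more than $0.95m$ vertices.
Since $1.05^i\le m$, we have $i\le15\log n$.
So all pairs in a cluster are close, and each cluster has at most $\sqrt{3/4}\,m<0.87m$ vertices.

Collect clusters into a set $Z$, largest first, until $|Z|\ge0.08m$.
Then $|Z|\le0.87m$, so the union $Z'$ of the other clusters has at least $0.08m$ vertices.
For $1\le j\le r$, let $A_j$, $S_j$, and $B_j$ contain the vertices whose distance from $Z$ is less than, equal to, and greater than $j$.
As $Z\subseteq A_j$ and $Z'\subseteq B_j$, these separations are as required.
\end{proof}

For compact sets we measure progress by
\[
\Pi(U)=\sum_{a,b\in U}\log\bigl(1+p_U(a,b)\bigr).
\]
This does not increase when passing to a subset.
With $L=\ell\log n+1$, every nonempty $U$ satisfies $1\le\Pi(U)\le|U|^2L$.

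\begin{lemma}\label{lem:branch}
If $U$ is compact, then we can find in polynomial time a vertex $v\in U$ with
\[
\Pi(U\setminus N[v])\le\Bigl(1-\frac1{2\phi_\ell(G)L}\Bigr)\Pi(U).
\]
\end{lemma}
\begin{proof}
For a close pair $(a,b)$, give each walk counted by $p_U(a,b)$ the weight $1/(|U|^2p_U(a,b))$.
With $\mu$ uniform on $U$, this is a flow of length at most $\ell$.
Let $q_v(a,b)$ be the fraction of these walks from $a$ to $b$ that meet $N[v]$.
It is computed from $p_U$ and $p_{U\setminus N[v]}$.

Choose $v\in U$ maximizing the sum of $q_v(a,b)$ over close pairs.
This sum is $|U|^2$ times the congestion, so it is at least $|U|^2/\phi_\ell(G)$.
For $p\ge1$ and $0\le q\le1$,
\[
\log\frac{1+p}{1+(1-q)p}=-\log\Bigl(1-\frac{qp}{1+p}\Bigr)\ge\frac q2 .
\]
Hence deleting $N[v]$ lowers $\Pi$ by at least $|U|^2/(2\phi_\ell(G))\ge\Pi(U)/(2\phi_\ell(G)L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
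Let $r=\lceil9\log n/\eps\rceil$.
If $r>n$, the brute-force formula of size $2^{O(n)}$ suffices.
Otherwise $r$ and $\ell=\lceil301\log^2n/\eps\rceil$ satisfy the assumptions of this section.

We define formulas $F(U)$ recursively, with $F(\emptyset)=0$.
If $U$ is compact, take $v$ from Lemma~\ref{lem:branch} and let
\begin{equation}\label{eq:branch}
F(U)=\max\bigl(F(U\setminus\{v\}),\ v+F(U\setminus N[v])\bigr).
\end{equation}
We call the two recursive calls an \emph{exclusion} and an \emph{inclusion}.
If $U$ is not compact, apply Lemma~\ref{lem:split} and let
\begin{equation}\label{eq:split}
F(U)=\max_{1\le j\le r}\bigl(F(A_j)+F(B_j)\bigr).
\end{equation}
We call this step a \emph{split}.

Consider a path from the root of the recursion tree.
Every step shrinks $U$, so the path has at most $n$ steps.
Singletons are compact, and a split shrinks $U$ by a factor $0.92$, so the path has at most $s=9\log n$ splits.
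By Lemma~\ref{lem:branch}, it has at most
\[
y=1+2\phi_\ell(G)L\ln(n^2L)=O(\phi_\ell(G)\,\ell\log^2n)
\]
inclusions.
A node is determined by its depth, the positions of the inclusions on its path, and the positions and outcomes of the splits.
If each split makes at most $D$ calls, the number of nodes is therefore at most
\begin{equation}\label{eq:count}
(n+1)^{y+1}(nD+1)^s .
\end{equation}
Here $D=2r\le2n$, which gives the claimed time.

By induction, all monomials of $F(U)$ are independent subsets of $U$.
Step~\eqref{eq:branch} loses nothing.
In step~\eqref{eq:split}, the sets $S_j$ are disjoint, so one of them carries at most a $1/r$ fraction of the weight of an optimal solution for $G[U]$.
Thus $F(V(G))$ outputs at least $(1-1/r)^s\,\mathrm{OPT}\ge(1-\eps)\mathrm{OPT}$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
Let $a\ge1$ be an integer and $\ell=\lceil30r\log n\rceil+1$.
Keep~\eqref{eq:branch}, and replace~\eqref{eq:split} by
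\[
F(U)=\max_{1\le j\le r}\ \max_Y\Bigl(\sum_{v\in Y}v+F(A_j\setminus N[Y])+F(B_j\setminus N[Y])\Bigr),
\]
where $Y$ ranges over independent subsets of $S_j$ of size at most $a/r$.
All monomials are still independent sets.
An independent set of size at most $a$ meets some $S_j$ in at most $a/r$ vertices, so by induction each such set is a monomial.

Now $D\le2r(n+1)^{a/r}$.
Writing $\phi=\phi(G)$, the bound~\eqref{eq:count} gives time
\[
n^{O(\phi r\log^3n+(a/r+1)\log n)}.
\]
For $a\le\alpha+1$ and $r=\lceil\sqrt{a/\phi}\,\rceil$, this is $n^{O(\sqrt{\alpha\phi}\log^3n)}$ by Lemma~\ref{lem:basic}(3).

Neither $\alpha$ nor $\phi$ has to be known.
For $a=1,2,\ldots$, run the construction for all $r\le n$ in parallel, and evaluate the first formula to be finished on unit weights.
Its value is between $\min(a,\alpha)$ and $\alpha$, so it first falls below $a$ when $a=\alpha+1$.
That formula is exact.
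The second bound of the theorem follows from Theorem~\ref{thm:lower}. \qed

\section{Optimality of Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:exact}}\label{sec:opt}
Theorem~\ref{thm:lower} is tight on the $m\times m$ grid.
Routing each pair along a row and then a column shows $\phi=\Omega(m)$, while dynamic programming gives $\tau_0=2^{O(m)}$.
It remains to prove Theorem~\ref{thm:opt}.

Let $H$ be a cubic graph on $k$ vertices with edge expansion at least an absolute positive constant~\cite{Bol}.
For each edge $uv$ of $H$, take $K$ paths, called \emph{rows}, whose vertices have positions $-2K,\ldots,2K$.
The \emph{level} of a vertex is the absolute value of its position.
The vertices with negative positions belong to $u$, and those with positive positions belong to $v$.

Replace each vertex of odd level by two copies, labeled $0$ and $1$, each adjacent to the two neighbors of that vertex in the row.
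The copies of level $2j-1$ that belong to $u$ form the \emph{column} $(u,j)$.
In each column, join all vertices labeled $0$ to all vertices labeled $1$.
The resulting graph $G$ has $3kK/2$ rows and $O(kK^2)$ vertices.
Theorem~\ref{thm:opt} follows from the next two lemmas.

\begin{lemma}
We have $\phi(G)\le4(2k+5)$.
\end{lemma}
\begin{proof}
Take a flow with distribution $\mu$ and support $U$.
Call a column \emph{mixed} if $U$ contains vertices of both labels from it.
A mixed column is dominated by two vertices of $U$.

For each $u\in V(H)$, delete from $G[U]$ the mixed column of $u$ of the lowest level, if there is one.
Each remaining component is a path or belongs entirely to one vertex of $H$.
At most one component has measure more than $1/2$.

Suppose that such a component exists and belongs to $u$, and let $t$ be a median of its levels under $\mu$.
Delete the nearest mixed column of $u$ at level at most $t$, and the nearest one at level at least $t$, when they exist.
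A component that still has measure more than $1/2$ contains a vertex of level $t$.
It therefore meets no mixed column, and is a path.
In either case, deleting one more vertex leaves only components of measure at most $1/2$.

The deleted vertices are covered by the closed neighborhoods of at most $2k+5$ vertices of $U$.
The walks avoiding them have weight at most $\sum_C\mu(C)^2\le1/2$, where $C$ ranges over the remaining components.
So one of these neighborhoods meets walks of weight at least $1/(4(2k+5))$.
\end{proof}

\begin{lemma}
There is a constant $\gamma>0$ such that, for $K\ge2/\gamma$ and $\eps<\gamma/(20K)$, we have $\tau_\eps(G)\ge e^{\gamma kK/8}/4$.
\end{lemma}
\begin{proof}
Let $\mu$ be uniform on the vertices of level $0$.
Choose a uniformly random label for each column, and keep only the copies with that label.
The rows become disjoint induced paths with no edges between them.
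From each path choose one of its two color classes independently at random, and let $I$ be their union.
Then $I$ is independent and $|I|\le5kK^2$.

Fix a $\mu$-balanced separation $(A,S,B)$ of $G$.
A row is \emph{broken} if its path meets $S$.
An unbroken row lies entirely in $A$ or in $B$.
Call $u\in V(H)$ \emph{divided} if the rows of its incident edges include an unbroken row in $A$ and one in $B$.

If $u$ is divided, then in each column of $u$ all vertices with the other label have neighbors in both $A$ and $B$, and so lie in $S$.
Any different choice of labels for these columns would break all rows at $u$.
Hence at most one of the $2^K$ choices for the columns of $u$ allows $u$ to be divided.
The probability that at least $\gamma k$ vertices are divided is thus at most $2^k2^{-\gamma kK}\le2^{-\gamma kK/2}$.

We claim that if fewer than $\gamma k$ vertices are divided, then at least $\gamma kK$ rows are broken.
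Suppose not.
Delete from $H$ each edge that has a divided end or only broken rows.
This deletes fewer than $4\gamma k$ edges.
For small enough $\gamma$, expansion implies that one remaining component contains all but $O(\gamma k)$ edges of $H$.
All unbroken rows of this component lie on the same side of the separation.
That side has measure $1-O(\gamma)>2/3$, a contradiction.

Given the labels, each broken row contributes a vertex to $I\cap S$ with probability at least $1/2$, independently.
By Hoeffding's inequality,
\[
\Pr\bigl[\,|I\cap S|<\gamma kK/4\,\bigr]\le2^{-\gamma kK/2}+e^{-\gamma kK/8}\le2e^{-\gamma kK/8}.
\]
If an $\eps$-circuit has fewer than $e^{\gamma kK/8}/4$ gates, then some $I$ meets each separator from Lemma~\ref{lem:decomp} in at least $\gamma kK/4$ vertices.
With weight $1$ on $I$ and $0$ elsewhere, the circuit has relative error at least $\gamma/(20K)$, a contradiction.
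\end{proof}

For these graphs and $\eps=c/K$, we have $\phi_\ell\,\ell=O(kK\log^2n)$ and $\sqrt{\alpha\phi}=O(kK)$.
So both upper bounds are optimal up to logarithmic factors in the exponent.

\section{Conclusions and Future Work}\label{sec:concl}
Flows with small neighborhood congestion give lower bounds for pure dynamic programming on every graph.
For approximation schemes they are the only obstruction, up to quasi-polynomial time.
Dynamic programming then has no super-quasi-polynomial advantage over branching.

Two gaps remain.
First, Corollary~\ref{cor:auto} loses a factor $\log^2n$ in the error, so it says nothing about circuits that achieve only a fixed constant error.
It would be interesting to know how much of this loss is necessary.

Second, we have not characterized exact circuits.
Theorem~\ref{thm:opt} shows that $\phi$ cannot do so, because in those graphs the useful paths change with the independent set.
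A candidate that adapts in this way is neighbor-depth~\cite{BKR}.
We conjecture that the neighbor-depth of every graph $G$ is bounded by a polynomial in $\log\tau_0(G)$.
This would give one exact algorithm that is within a quasi-polynomial of the best circuit on all graphs.

\end{document}
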